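\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof that KdV on the real line keeps\\ a fixed strip of analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Zeng recently proved that a KdV solution on the line with data in an
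$L^2$-based analytic class stays analytic in a strip that does not depend on
time. We give a short proof of their theorem, with explicit constants. Their
analysis of the Hamiltonian multipliers of all degrees is replaced by one
convolution inequality, applied to Gardner's generating series for the
conservation laws.
\end{abstract}

\section{Introduction}

This note concerns real-valued solutions of the Korteweg--de Vries (KdV) equation
\begin{equation}\label{equ-kdv}
 q_t+q_{xxx}-6qq_x=0,\qquad q(0,x)=q_0(x),\qquad (t,x)\in\R^2.
\end{equation}
A datum in $H^\infty=\bigcap_{k\geq0}H^k(\R)$ gives a unique solution in
$C(\R;H^\infty)$, see \cite{BS}. We ask how much analyticity this solution
retains at large times.

Write $D=-i\partial_x$ and
$\wh f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x)\dd x$. For $\sigma>0$, the space
$G^\sigma$ is defined by the norm
\[
 \norm f_{G^\sigma}:=\norm{e^{\sigma|D|}f}_2=\norm{e^{\sigma|\xi|}\wh f}_2 .
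\]
It embeds continuously in $H^\infty$, and its elements extend holomorphically
to $|\operatorname{Im}z|<\sigma$. The quantity to be bounded from below is the
radius $\sigma_q(t):=\sup\{\sigma>0:q(t)\in G^\sigma\}$.

Kato and Masuda \cite{KM} showed that the radius stays positive on bounded
time intervals. Quantitative bounds were obtained by Bona--Gruji\'c \cite{BG}
and Bona--Gruji\'c--Kalisch \cite{BGK}, and were improved through almost
conservation laws by Selberg--da Silva \cite{SdS}, Tesfahun \cite{Tes} and
Huang--Wang \cite{HW}. All of these bounds decay in time, see
Table~\ref{tab-history}. The decay was removed by Wang and Zeng \cite{WZ}.

\begin{table}[ht]
\centering\small
\begin{tabular}{ll}
\toprule
\textbf{Reference} & \textbf{Lower bound for $\sigma_q(t)$, $|t|$ large}\\
\midrule
Bona--Gruji\'c \cite{BG} & $e^{-ct^2}$\\
Bona--Gruji\'c--Kalisch \cite{BGK} & $c|t|^{-12}$\\
Selberg--da Silva \cite{SdS} & $c_\delta|t|^{-4/3-\delta}$ for all $\delta>0$\\
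Tesfahun \cite{Tes} & $c|t|^{-4/3}$\\
Huang--Wang \cite{HW} & $c|t|^{-1/4}$\\
Wang--Zeng \cite{WZ} & $c$\\
\bottomrule
\end{tabular}
\caption{Known bounds on the real line.}\label{tab-history}
\end{table}

Our purpose is to give a simpler proof of the Wang--Zeng theorem. We obtain it
in the following form.

\begin{theorem}\label{thm-main}
Let $q_0\in G^{\sigma_0}$ be real-valued, where $\sigma_0>0$, and put
\begin{equation}\label{equ-rho}
 \rho:=\min\Bigl\{\sigma_0,\ \tfrac1{100}\norm{q_0}_{G^{\sigma_0}}^{-2/3}\Bigr\},
\end{equation}
with $\rho=\sigma_0$ if $q_0=0$. Then the solution of \eqref{equ-kdv} belongs
to $C(\R;G^\rho)$, and
\[
 \sup_{t\in\R}\norm{q(t)}_{G^\rho}\leq2\norm{q_0}_{G^{\sigma_0}}.
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1.1]{WZ}, which has the constant $3$ in place of
$2$. It also gives their bound
$\rho\geq c_{\sigma_0}(1+\norm{q_0}_{G^{\sigma_0}})^{-2/3}$, with
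$c_{\sigma_0}=\min\{\sigma_0,1/100\}$. The multisoliton examples of
\cite[Section~4]{WZ} show that one cannot always take $\rho=\sigma_0$.
\end{remark}

Fixed strips were known earlier on the torus, by spectral methods. Kappeler
and P\"oschel \cite{KP} treated KdV, and Y.~Wang \cite{YW} treated the
Benjamin--Ono equation with small data.

The overall strategy is that of \cite{WZ}. The classical conserved quantities
are summed with factorial weights into an energy $\cE_\sigma$, whose quadratic
part $\cQ_\sigma(q)$ is comparable to $\norm q_{G^\sigma}^2$. A continuity
argument then reduces the theorem to the estimate
\begin{equation}\label{equ-goal}
 |\cE_\sigma(q)-\cQ_\sigma(q)|\lesssim\sigma^{3/2}\norm q_{G^\sigma}^3
 \qquad\text{for small }\sigma^{3/2}\norm q_{G^\sigma}.
\end{equation}
All the difficulty lies in \eqref{equ-goal}. Wang and Zeng split each
Hamiltonian into homogeneous parts, expand the symmetrized multipliers into
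products of resolvents, and represent them as moments of probability measures.
From the structure of these measures they extract decay in the frequencies,
and then they prove and sum $k$-linear estimates for all $k\geq3$.

We need none of these steps, because we never expand in powers of $q$. The
conserved quantities are the coefficients of $\int w^2\dd x$, where the formal
series $w$ solves the quadratic equation
\[
 w=(1-\eps D)^{-1}(q+\eps^2w^2).
\]
We choose a norm on formal series in which $(1-\eps D)^{-1}q$ has size exactly
$\norm q_{G^\sigma}$ and the quadratic term is bounded with constant
$5\sigma^{3/2}$. The latter bound comes from the triangle inequality for three
frequencies and Cauchy--Schwarz. Iteration controls $w$, and \eqref{equ-goal}
follows. Apart from uniqueness, the only result we quote is local
well-posedness in $G^\sigma$, which is also quoted in \cite{WZ}. The longer
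argument of \cite{WZ} gives two further facts that we neither need nor
reprove: the positivity of the multipliers, and the convergence of
$\cE_\sigma(q)$ for large $q$.

Section~\ref{section-series} introduces the series and proves the product
estimates. Section~\ref{section-energy} deduces \eqref{equ-goal} and
Theorem~\ref{thm-main}.

\section{Product estimates for formal series}\label{section-series}

\subsection{Gardner's series and the conservation laws}

By a \emph{series} we mean a formal power series $f=\sum_{n\geq0}f_n\eps^n$
with complex-valued coefficients $f_n\in H^\infty$, and $[\eps^n]$ extracts the
$n$th coefficient. Since $H^\infty$ is an algebra, series can be multiplied.
Derivatives, integrals and identities are understood coefficient by
coefficient, so no convergence in $\eps$ is involved. Put
\[
 R_\pm:=(1\mp\eps D)^{-1}=\sum_{n\geq0}(\pm\eps D)^n .
\]
Integration by parts gives $\int f\,R_+g\dd x=\int g\,R_-f\dd x$.

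For $q\in H^\infty$, \emph{Gardner's series} $w$ is defined by
\begin{equation}\label{equ-gardner}
 w=q+\eps Dw+\eps^2w^2,
\end{equation}
that is, $w_0=q$ and $w_n=Dw_{n-1}+\sum_{a+b=n-2}w_aw_b$ for $n\geq1$.
Equivalently,
\begin{equation}\label{equ-fixed}
 w=R_+q+\eps^2R_+(w^2).
\end{equation}
Set
\[
 I_n(q):=[\eps^n]\int_\R w^2\dd x .
\]
For example, $I_0=\int q^2\dd x$, $I_1=0$ and $I_2=\int(q_x^2+2q^3)\dd x$.

\begin{proposition}\label{prop-gardner}
For every $q\in H^\infty$,
\begin{equation}\label{equ-split}
 \int_\R w^2\dd x=\int_\R q\,R_+q\dd x+\int_\R\eps^2w^2\,(w+R_-q)\dd x .
\end{equation}
If $q\in C(J;H^\infty)$ solves KdV on an interval $J$, then each $I_n(q(t))$
is constant on $J$.
\end{proposition}

\begin{proof}
Multiply \eqref{equ-gardner} by $w$ and integrate. As $\int wDw=0$, we get
$\int w^2=\int qw+\int\eps^2w^3$. By \eqref{equ-fixed},
$\int qw=\int qR_+q+\int\eps^2w^2R_-q$. This proves \eqref{equ-split}.

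The conservation laws are due to Miura, Gardner and Kruskal \cite{MGK}, whose
argument we recall. By the equation, $q$ lies in $C^1(J;H^\infty)$, and hence
so does each $w_n$. Let $v=w-\eps^2w^2$ and $T=1+i\eps\partial_x-2\eps^2w$.
Then \eqref{equ-gardner} reads $q=v+i\eps w_x$, and differentiation gives
\[
 Tw_t=q_t,\qquad Tw_x=q_x,\qquad Tw_{xxx}=q_{xxx}+6\eps^2w_xw_{xx}.
\]
Since $v_x=q_x-i\eps w_{xx}$, we also have
\[
 T(vw_x)=vq_x+i\eps v_xw_x=qq_x+\eps^2w_xw_{xx}.
\]
Therefore $T(w_t+w_{xxx}-6vw_x)=q_t+q_{xxx}-6qq_x=0$. The operator $T$ is
injective, because it preserves the first nonzero coefficient of a series.
Thus $w_t+w_{xxx}-6vw_x=0$, and multiplying by $2w$ gives
\[
 \partial_t(w^2)=\partial_x\bigl(w_x^2-2ww_{xx}+4w^3-3\eps^2w^4\bigr).
\]
It remains to integrate in $x$.
\end{proof}

Fix $\sigma>0$. For a series $f$ and $s\geq0$, define, with values in
$[0,\infty]$,
\begin{equation}\label{equ-norm}
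 B_sf(\xi):=\sum_{n\geq0}\frac{s^n}{n!}|\wh{f_n}(\xi)|,\qquad
 \norm f_X:=\sup_{0\leq s\leq2\sigma}\norm{e^{(\sigma-s)|\xi|}B_sf}_2 .
\end{equation}
Note that the exponent $\sigma-s$ runs from $\sigma$ down to $-\sigma$. The
norm $\norm\cdot_X$ obeys the triangle inequality, and truncating a series does
not increase it. For $q\in G^\sigma$ we have
$B_s(R_\pm q)=e^{s|\xi|}|\wh q|$, so
\begin{equation}\label{equ-linear}
 \norm{R_\pm q}_X=\norm q_{G^\sigma}.
\end{equation}
The nonlinear terms in \eqref{equ-fixed} and \eqref{equ-split} are controlled
by the next result.

\begin{theorem}\label{thm-product}
For series $f,g,h$ of finite norm,
\begin{align}
 \norm{\eps^2R_+(fg)}_X&\leq5\sigma^{3/2}\norm f_X\norm g_X,
 \label{equ-bilinear}\\
 \sum_{n\geq0}\frac{(2\sigma)^n}{n!}
 \Bigl|[\eps^n]\int_\R\eps^2fgh\dd x\Bigr|
 &\leq5\sigma^{3/2}\norm f_X\norm g_X\norm h_X.
 \label{equ-trilinear}
\end{align}
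\end{theorem}

\subsection{Proof of the product estimates}

Both estimates rest on one convolution inequality.

\begin{lemma}\label{lem-convolution}
Let $s_1,s_2,s_3>0$ have sum $2\sigma$, and let $d=\min_js_j$. For series
$f,g$ of finite norm and all $\xi\in\R$,
\[
 e^{(\sigma-s_1-s_2)|\xi|}\,(B_{s_1}f*B_{s_2}g)(\xi)
 \leq e^{-d|\xi|}\norm f_X\norm g_X .
\]
\end{lemma}

\begin{proof}
Let $\xi_1+\xi_2=\xi$, $\xi_3=-\xi$ and
$\mu=\frac12(|\xi_1|+|\xi_2|+|\xi_3|)$. The three numbers $\mu-|\xi_j|$ are
nonnegative by the triangle inequality, and their sum is $\mu$. Hence
\[
 \sum_{j=1}^3(\sigma-s_j)|\xi_j|=\sum_{j=1}^3s_j(\mu-|\xi_j|)
 \geq d\cdot\mu\geq d\,|\xi| .
\]
Since $\sigma-s_3=-(\sigma-s_1-s_2)$, this says that
\[
 e^{(\sigma-s_1-s_2)|\xi|}
 \leq e^{-d|\xi|}\,e^{(\sigma-s_1)|\xi_1|}\,e^{(\sigma-s_2)|\xi_2|}.
\]
Multiply by $B_{s_1}f(\xi_1)B_{s_2}g(\xi_2)$, integrate in $\xi_1$ with $\xi$
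fixed, and apply Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-product}]
Let $\Delta_s=\{(s_1,s_2):s_1,s_2>0,\ s_1+s_2<s\}$. On $\Delta_{2\sigma}$ put
$s_3=2\sigma-s_1-s_2$ and
\[
 P_{s_1,s_2}(\xi):=(2\pi)^{-1/2}e^{(\sigma-s_1-s_2)|\xi|}\,
 (B_{s_1}f*B_{s_2}g)(\xi).
\]
We have $\norm{e^{-d|\xi|}}_2=d^{-1/2}\leq\sum_js_j^{-1/2}$, and the integral
of each $s_j^{-1/2}$ over $\Delta_{2\sigma}$ equals
$\int_0^{2\sigma}(2\sigma-s)s^{-1/2}\dd s=\frac43(2\sigma)^{3/2}$. So
Lemma~\ref{lem-convolution} gives
\begin{equation}\label{equ-P}
 \int_{\Delta_{2\sigma}}\norm{P_{s_1,s_2}}_2\dd s_1\dd s_2
 \leq\frac8{\sqrt\pi}\,\sigma^{3/2}\norm f_X\norm g_X
 \leq5\sigma^{3/2}\norm f_X\norm g_X .
\end{equation}
We shall also use Dirichlet's integral: for integers $a,b,c\geq0$,
\begin{equation}\label{equ-dirichlet}
 \frac{s^{a+b+c+2}}{(a+b+c+2)!}
 =\int_{\Delta_s}\frac{s_1^a}{a!}\,\frac{s_2^b}{b!}\,
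   \frac{(s-s_1-s_2)^c}{c!}\dd s_1\dd s_2 .
\end{equation}
All terms below are nonnegative, so sums and integrals may be interchanged.

\textbf{Step 1.} We prove \eqref{equ-bilinear}. Let
$u=\eps^2R_+(fg)=\sum_{a,b,c}\eps^{a+b+c+2}D^c(f_ag_b)$. For
$0\leq s\leq2\sigma$, formula \eqref{equ-dirichlet} yields
\begin{align*}
 B_su&\leq(2\pi)^{-1/2}\sum_{a,b,c}\frac{s^{a+b+c+2}}{(a+b+c+2)!}\,
       |\xi|^c\bigl(|\wh{f_a}|*|\wh{g_b}|\bigr)\\
 &=(2\pi)^{-1/2}\int_{\Delta_s}e^{(s-s_1-s_2)|\xi|}
       (B_{s_1}f*B_{s_2}g)\dd s_1\dd s_2 .
\end{align*}
Thus
$e^{(\sigma-s)|\xi|}B_su\leq\int_{\Delta_{2\sigma}}P_{s_1,s_2}\dd s_1\dd s_2$.
Minkowski's inequality and \eqref{equ-P} give \eqref{equ-bilinear}.

\textbf{Step 2.} We prove \eqref{equ-trilinear}. By Plancherel's theorem, its
left side is at most
\[
 (2\pi)^{-1/2}\sum_{a,b,c}\frac{(2\sigma)^{a+b+c+2}}{(a+b+c+2)!}
 \int_\R\bigl(|\wh{f_a}|*|\wh{g_b}|\bigr)(\xi)\,|\wh{h_c}(-\xi)|\dd\xi .
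\]
By \eqref{equ-dirichlet} with $s=2\sigma$, and since
$\sigma-s_3=-(\sigma-s_1-s_2)$, this equals
\[
 \int_{\Delta_{2\sigma}}\int_\R P_{s_1,s_2}(\xi)\,
 e^{(\sigma-s_3)|\xi|}B_{s_3}h(-\xi)\dd\xi\dd s_1\dd s_2 .
\]
The inner integral is at most $\norm{P_{s_1,s_2}}_2\norm h_X$, so
\eqref{equ-P} gives \eqref{equ-trilinear}.
\end{proof}

\section{The energy and the persistence of the strip}\label{section-energy}

\subsection{Comparison of the energy with its quadratic part}

For real $q\in G^\sigma$, let
\[
 \cE_\sigma(q):=\sum_{n\geq0}\frac{(2\sigma)^n}{n!}I_n(q),\qquad
 \cQ_\sigma(q):=\int_\R e^{2\sigma\xi}|\wh q(\xi)|^2\dd\xi ,
\]
the first whenever the sum converges. Because $|\wh q|$ is even,
\begin{equation}\label{equ-Q}
 \tfrac12\norm q_{G^\sigma}^2\leq\cQ_\sigma(q)\leq\norm q_{G^\sigma}^2 .
\end{equation}

\begin{proposition}\label{prop-energy}
Let $q\in G^\sigma$ be real, with $\sigma^{3/2}\norm q_{G^\sigma}\leq1/20$.
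Then the sum defining $\cE_\sigma(q)$ converges absolutely, and
\[
 |\cE_\sigma(q)-\cQ_\sigma(q)|\leq60\,\sigma^{3/2}\norm q_{G^\sigma}^3 .
\]
\end{proposition}

\begin{proof}
Write $N=\norm q_{G^\sigma}$ and $w^{(m)}=\sum_{n\leq m}w_n\eps^n$. We claim
that $\norm{w^{(m)}}_X\leq2N$ for all $m$. This holds for $w^{(0)}=q$. By
\eqref{equ-fixed}, $w^{(m+1)}$ is a truncation of
$R_+q+\eps^2R_+\bigl((w^{(m)})^2\bigr)$. So if the claim holds for $m$, then
\eqref{equ-linear} and \eqref{equ-bilinear} give
\[
 \norm{w^{(m+1)}}_X\leq N+5\sigma^{3/2}(2N)^2\leq2N .
\]
This proves the claim, and $\norm w_X\leq2N$ by monotone convergence.

Now take the coefficient of $\eps^n$ in \eqref{equ-split}, multiply by
$(2\sigma)^n/n!$, and sum over $n$. Since $q$ is real,
$[\eps^n]\int qR_+q\dd x=\int\xi^n|\wh q|^2\dd\xi$. The first term therefore
gives an absolutely convergent sum with value $\cQ_\sigma(q)$. For the second
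term, use \eqref{equ-trilinear} with $f=g=w$ and $h=w+R_-q$, noting that
$\norm h_X\leq3N$. The resulting sum converges absolutely and is bounded by
$5\sigma^{3/2}(2N)^2(3N)=60\sigma^{3/2}N^3$.
\end{proof}

\subsection{Continuation for all time}

We quote the local theory of Gruji\'c--Kalisch \cite{GK}, in the form given by
Selberg--da Silva \cite[Theorem~1]{SdS} (take $s=0$ and $u=-6q$ there).

\begin{proposition}\label{prop-local}
For $\sigma,M>0$ there is $\delta>0$ with the following property. If $q_0$ is
real and $\norm{q_0}_{G^\sigma}\leq M$, then \eqref{equ-kdv} has exactly one
solution in $C([-\delta,\delta];G^\sigma)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume $q_0\neq0$. Put $N=\norm{q_0}_{G^\rho}$. By \eqref{equ-rho},
$N\leq\norm{q_0}_{G^{\sigma_0}}$ and $\rho^{3/2}N\leq10^{-3}$. By
Proposition~\ref{prop-local} and uniqueness in $H^\infty$, there is a largest
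open interval $J\ni0$ with $q\in C(J;G^\rho)$.

Suppose that $\norm{q(t)}_{G^\rho}=2N$ for some $t\in J$. Then
Proposition~\ref{prop-energy} with $\sigma=\rho$ applies to both $q_0$ and
$q(t)$, and $\cE_\rho(q(t))=\cE_\rho(q_0)$ by Proposition~\ref{prop-gardner}.
Together with \eqref{equ-Q}, this gives
\[
 2N^2\leq\cQ_\rho(q(t))
 \leq\cQ_\rho(q_0)+60\rho^{3/2}\bigl(N^3+(2N)^3\bigr)
 \leq N^2+0.54\,N^2,
\]
a contradiction. By continuity, $\norm{q(t)}_{G^\rho}<2N$ throughout $J$.
Proposition~\ref{prop-local} with $M=2N$ now shows that $J$ contains
$(t-\delta,t+\delta)$ for every $t\in J$, with a fixed $\delta>0$. Hence
$J=\R$, and the theorem follows.
\end{proof}

\section*{Origin of the ideas}

The energy, the estimate \eqref{equ-goal} and the final continuity argument
are due to Wang and Zeng \cite{WZ}. Their Hamiltonians are
$\mathcal H_m=\frac12I_{2m}$, and the $I_n$ of odd index are classically known
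to vanish, so $\cE_\sigma$ is twice their energy; neither fact was used above.
The half-sum $\mu$ and the gain of decay from integrating over a simplex also
occur in their proof, for $k$ frequencies and a simplex of dimension $2k-4$.
Our use of $\int wDw=0$ corresponds to their symmetric splitting of the
spectral parameter.

The series $w$ comes from the Gardner transformation \cite{MGK}. Taking the
Borel transform of a Riccati series is standard in exact WKB analysis, see for
example \cite{Nik}. Formally, $\sum_nw_ns^n/n!$ is Simon's $A$-function
\cite{Sim} at the imaginary argument $-is$, and $B_sw$ majorizes its Fourier
transform. Norms in which the width of the strip decreases linearly with a
parameter are familiar from the abstract Cauchy--Kovalevskaya theorem
\cite{Nir}. What this note adds is the choice of the norm \eqref{equ-norm},
Theorem~\ref{thm-product}, and the resulting direct proof of \eqref{equ-goal}.

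\end{document}
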